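\documentclass[draftcls,onecolumn,a4paper]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\var}{Var}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bs}{\boldsymbol}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\begin{document}

\title{The Critical Number of Noise Parameters\\ for Largest Eigenvalue Tests,\\ with Application to Source Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A largest eigenvalue test in correlated noise requires whitening the $N\times T$ data matrix, often with a covariance estimated from the same data. We determine when this leaves the test intact on the Tracy--Widom scale $T^{-2/3}$, where its false alarm rate is decided. The noise is complex Gaussian and $N/T\to c>0$. For every linear model of well-conditioned covariance matrices, of dimension $d$, the statistic of an oracle who knows the covariance can be recovered to within $o(T^{-2/3})$ if and only if $d=o(T^{5/3})$. The ordinary plug-in statistic fails earlier, at $d\asymp T^{4/3}$, through a shift that we compute. As an application, the online detector based on the unbiased Toeplitz estimator is shown to have a Tracy--Widom null distribution and the power of the oracle. With the biased estimator, the false alarm rate can tend to one, and we give the exact condition under which it is correct.
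\end{abstract}

\section{Introduction}

Let $Y=WR^{1/2}$, where $W\in\C^{N\times T}$ has independent $\mathcal{CN}(0,1)$ entries and $R$ is a positive definite $T\times T$ matrix. The rows of $Y$ model the noise recorded by $N$ sensors. An observer who knows $R$, called the oracle, tests for a source with the generalized likelihood ratio statistic $\alpha$ of \cite{BDMN}. An observer who only has an estimate $\widehat R=\widehat R(Y)$ uses $\hat\alpha$ instead:
\begin{equation}\label{stat}
\alpha=\frac{N\|YR^{-1}Y^*\|}{\tr(YR^{-1}Y^*)},\qquad
\hat\alpha=\frac{N\|Y\widehat R^{-1}Y^*\|}{\tr(Y\widehat R^{-1}Y^*)}.
\end{equation}
When $N\asymp T$, the statistic $\alpha$ has Tracy--Widom fluctuations of order $T^{-2/3}$ \cite{Joh,BDMN}. These give the oracle a threshold for each prescribed false alarm rate. We ask whether an observer with no separate noise record can do as well.

Vinogradova, Couillet and Hachem \cite{VCH} proposed $\hat\alpha$ for Toeplitz $R$. They proved that the biased and unbiased Toeplitz estimators are consistent in spectral norm, so that $\hat\alpha-\alpha\to0$, and their simulations suggest a performance close to that of the oracle. This approach has been extended to elliptical noise \cite{TOP,TJPO} and to long memory \cite{TY}. A spectral norm bound cannot calibrate the test, however, since the error in norm is at best of order $T^{-1/2}$. The Tracy--Widom theorems for general populations, such as \cite{ElK,CL}, assume independent sample vectors, and whitening by $\widehat R(Y)$ destroys this independence. Edge fluctuations after estimated whitening have been studied for special models with $O(T)$ parameters and an exact invariance: diagonal covariances \cite{BPZ,PY} and Kronecker products \cite{SH}. General linear structures have been treated through linear spectral statistics \cite{ZCCL}. To our knowledge, the null distribution of $\hat\alpha$ was not known even in the Toeplitz case.

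We answer the question for all linear models. Suppose that $R$ is well conditioned and belongs to a known linear space of dimension $d$. Examples are Toeplitz, block Toeplitz and banded matrices, and matrices with a prescribed pattern of zeros. Our main result, Theorem~\ref{th-main}, is that
\[
\text{$\alpha$ can be recovered from $Y$ up to $o_P(T^{-2/3})$}\quad\Longleftrightarrow\quad d=o(T^{5/3}).
\]
Only the dimension of the model matters. Below this dimension, whitening moves all the leading eigenvalues by a common amount, which can then be removed. For linear estimators we compute this shift. It reaches the Tracy--Widom scale at $d\asymp T^{4/3}$, where the uncorrected test ceases to be valid. For the detector of \cite{VCH}, we obtain the false alarm rate with both estimators and, for the unbiased one, equivalence with the oracle in the presence of a source.

The exponent $5/3$ also appears in the work of Bordenave, Lugosi and Zhivotovskiy \cite{BLZ}, as the number of entries of a Wigner matrix that must be resampled to decorrelate its top eigenvector. There the perturbation uses fresh randomness. Here it is a function of the matrix itself, it lies in an arbitrary subspace, and the lower bound concerns every statistical procedure. Our upper bound rests on concentration on the unitary group and needs no local law for the whitened matrix. Our lower bound is a van Trees type argument \cite{GL} along a vector field that depends on the data.

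Section~\ref{sec-white} studies the eigenvalues after whitening. Section~\ref{sec-main} establishes the critical dimension, and Section~\ref{sec-detect} treats source detection. Auxiliary computations are in the Appendix.

{\it Notations:} $A^*$ is the Hermitian transpose. The spectral and Frobenius norms are $\|A\|$ and $\|A\|_F$. Matrix spaces carry the inner product $\langle A,B\rangle=\tr A^*B$. Norms, traces and Hilbert--Schmidt norms $\|\cdot\|_{HS}$ of operators on matrices refer to this inner product, and operators on Hermitian matrices are extended $\C$-linearly. For a random variable, $\|f\|_p=(\E|f|^p)^{1/p}$. Dependence on $T$ is usually omitted, and $C$ denotes a constant independent of $T$ that may change from line to line.

\section{Performance of the whitened eigenvalues}\label{sec-white}

\subsection{Model, assumptions, and results}

The following regime is assumed throughout the article.
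\begin{assumption}\label{ass-regime}
$T\to\infty$ and $c_T=N/T\to c\in(0,\infty)$.
\end{assumption}

Put $X=W/\sqrt T$ and $n=\min(N,T)$. Let $\lambda_1\ge\dots\ge\lambda_T$ be the eigenvalues of $X^*X$, of which $n$ are nonzero. Then $\alpha=\lambda_1+O_P(1/T)$. Set
\[
\lambda_+=(1+\sqrt{c_T})^2,\qquad \sigma_T=T^{-2/3}(1+\sqrt{c_T})^{4/3}c_T^{-1/6}.
\]
The relative error of an estimator, the corresponding whitening matrix and the risk are
\[
E=R^{-1/2}\widehat RR^{-1/2}-I,\qquad M=(I+E)^{-1},\qquad v=T^{-1}\E\|E\|_F^2 .
\]
Let $\hat\lambda_1\ge\hat\lambda_2\ge\cdots$ be the eigenvalues of $XMX^*=Y\widehat R^{-1}Y^*/T$.

\begin{assumption}\label{ass-est}
The matrix $E=E(X)$ lies in a deterministic real space $\mathcal E$ of Hermitian matrices, with $\dim\mathcal E\le d$. On the ball $\{\|X\|\le2+\sqrt c\}$ it satisfies $\|E(X)-E(X')\|_F\le C\|X-X'\|_F$. Finally, $\E\|E\|^2\to0$.
\end{assumption}

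The estimator may be nonlinear, and no rate is required in spectral norm. Statistics are defined arbitrarily on the event, of vanishing probability, where the estimate is not positive definite.

\begin{theorem}\label{th-common}
Let Assumption~\ref{ass-est} hold and suppose that $v+d/T^2=o(T^{-1/3})$. Then, for every fixed $j$,
\[
\hat\lambda_1-\hat\lambda_j=\lambda_1-\lambda_j+o_P(T^{-2/3}).
\]
The same conclusion holds if $M$ is a deterministic orthogonal projection of corank $o(T^{2/3})$.
\end{theorem}

We call the last situation the projection case. It is a Wishart counterpart of the known stability of Wigner minors \cite{BCEHK}, and is included for use in Section~\ref{sec-main}. The next theorem gives the size of the shift for linear estimators, in a wider range of dimensions.

\begin{theorem}\label{th-shift}
Let $S=W^*W/N$ and $E=\Phi(S)-I$, where $\Phi$ is a linear operator on Hermitian matrices with bounded norm and rank at most $d=o(T^2)$. Suppose that $\tr(\Phi(I))=T$ and $\E\|E\|^2\to0$. Then, with $\tr\Phi$ the trace of the operator $\Phi$,
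\[
\frac{\hat\alpha}{\alpha}=1+\sqrt c\,\Bigl(v-\frac{2\tr\Phi}{NT}\Bigr)+o_P\Bigl(v+\frac d{T^2}+T^{-2/3}\Bigr).
\]
\end{theorem}

The condition on $\Phi(I)$ is a normalization, as $\hat\alpha$ is unchanged when $\widehat R$ is rescaled. The correction is the risk minus twice the normalized degrees of freedom, the combination that underlies Mallows' $C_p$ \cite{Mal}.

\begin{remark}
Let $\widehat R$ be the orthogonal projection of $Y^*Y/N$ onto a space of dimension $d=o(T^2)$ that contains $I$ and the well-conditioned matrix $R$. Suppose $\E\|E\|^2\to0$. Then $\tr\Phi=d$ and $v=O(d/T^2)$, so $\hat\alpha=\alpha+o_P(T^{-2/3})$ when $d=o(T^{4/3})$. This condition is also necessary: at $R=I$ we have $v=d/(NT)$, and the relative shift is $-\sqrt c\,d/(NT)$.
\end{remark}

\subsection{Some basic mathematical facts}

The first lemma follows from the logarithmic Sobolev inequality on the unitary group \cite{MM}, tensorization, and the moment bound of \cite{AS}.

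\begin{lemma}\label{lm-conc}
Let $f$ be a Lipschitz function of one or two independent Haar unitary matrices of orders comparable to $T$, for the Frobenius metric. For $p\ge2$,
\[
\|f-\E f\|_p\le C\sqrt{p/T}\,\bigl\||\nabla f|\bigr\|_p .
\]
\end{lemma}

If $u,u'$ are distinct columns of a Haar unitary matrix of order $T$ and $B$ is deterministic, then
\begin{equation}\label{haar}
\E|u^*Bu|^2=\frac{\|B\|_F^2+|\tr B|^2}{T(T+1)},\qquad \E|u^*Bu'|^2\le\frac{\|B\|_F^2}{T(T-1)} .
\end{equation}
We fix a $1/4$-net $\mathcal S_k$ of the unit sphere of $\C^k$ which contains $e_1$ and has at most $9^{2k}$ points. For the modulus of a Hermitian form, a seminorm, or a function that is a seminorm in each of two arguments, the supremum over unit vectors is at most twice the maximum over the net. The $L^k$ norm of a maximum of $9^{4k}$ nonnegative variables is at most $9^4$ times the largest of their $L^k$ norms.

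Write
\[
h_j=\lambda_1-\lambda_j,\qquad \delta_j=(j/T)^{2/3},\qquad \mathcal N(x)=\#\{j:\lambda_j\ge\lambda_+-xT^{-2/3}\}.
\]
The next two lemmas are deduced from known results in Appendix~\ref{anx-facts}.

\begin{lemma}\label{lm-eig}
(a) The variables $(\lambda_j-\lambda_+)/\sigma_T$ converge in finite dimensional distributions to the Airy points $a_1>a_2>\cdots$. Moreover $a_m+(3\pi m/2)^{2/3}\to0$ in probability as $m\to\infty$.

(b) $\|\mathcal N(x)\|_p\le C_px^{3/2}$ for $x\ge1$ and $p\ge1$.

(c) For a suitable constant $C_0$, the event
\[
\mathcal G_m=\bigl\{1\le\lambda_1\le C_0,\ \ h_j\le C_0\sqrt{j/T}\ \text{ for all }j,\ \ h_j\ge\delta_j/C_0\ \text{ for all }j\ge m\bigr\}
\]
satisfies $\lim_{m\to\infty}\limsup_T\PP[\mathcal G_m^c]=0$.
\end{lemma}

\begin{lemma}\label{lm-norm}
Let $Y\in\C^{N\times T}$ have independent centered circular Gaussian rows whose covariances are bounded in norm. Let $\Psi$ map Hermitian $T\times T$ matrices linearly to Hermitian matrices of order at most $T$, with $\|\Psi\|\le1$. If $(B_a)$ is an orthonormal basis of its domain, then
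\[
\E\bigl\|\Psi(Y^*Y-\E Y^*Y)/N\bigr\|^2\le\frac CT\Bigl(\Bigl\|\sum_a\Psi(B_a)^2\Bigr\|+\log^3T\Bigr).
\]
\end{lemma}

\subsection{The common shift: proof of Theorem~\ref{th-common}}\label{prf-common}

The idea is to raise the first $k$ eigenvalues to the level $\lambda_1$. The problem then becomes almost invariant under rotations of their eigenspace. Concentration shows that the top whitened eigenvalue has increased by much less than $\delta_k$. Doing this at all dyadic scales $k$ confines the leading whitened eigenvectors to the first few coordinates.

\subsubsection{Reductions}
Put
\[
s^2=9\bigl(v+d/T^2+T^{-2/3}\bigr).
\]
Until the last step we only use that $s\to0$.

First replace the argument of $E$ by its nearest point in the ball of Assumption~\ref{ass-est}. Then $\|E\|$ and $\|E\|_F$ are $C/\sqrt T$-Lipschitz functions of $W$. By Gaussian concentration, there is $\nu_T\to0$ such that $E$ belongs to the convex set
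\[
\{B\in\mathcal E:\ \|B\|\le\nu_T,\ \|B\|_F^2\le Ts^2\}
\]
except with probability $Ce^{-\sqrt T/C}$. Next replace $E$ by its nearest point in this set. These two truncations change $E$ with probability at most $Ce^{-\sqrt T/C}$. The new function is globally Lipschitz and always satisfies both bounds.

In the projection case we set $E=M-I$, $d=1$, $\nu_T=0$, and do not truncate. In both cases $F=M-I$ satisfies
\[
\|F\|\le1,\qquad F\preceq2\nu_TI,\qquad \|Fu\|\le2\|Eu\| .
\]
Let $P$ be the orthogonal projection onto the complex span of $\mathcal E$, and define
\[
\rho[u,w]=\|Eu\|\|w\|+\|Ew\|\|u\|+\|P(uw^*)\|_F .
\]
For bounded vectors $u,w$ and any $X'$,
\begin{equation}\label{stab}
\bigl|w^*(F(X')-F(X))u\bigr|\le C\rho[u,w]\,\|X'-X\|_F+C\|X'-X\|_F^2 ,
\end{equation}
where $\rho$ is evaluated at $X$. In the projection case the left side is zero. Otherwise put $B=E(X')-E(X)\in\mathcal E$ and $M'=M(X')$, so that $M'-M=-MBM+MBM'BM$. Now $|w^*MBMu|\le\|B\|_F\|P(Muw^*M)\|_F\le C\|B\|_F\,\rho[u,w]$, which gives \eqref{stab}.

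Write $X=V\Sigma U^*$ with $\Sigma=\diag(\sqrt{\lambda_1},\dots,\sqrt{\lambda_n})$. Here $V$ and $U$ are the first $n$ columns of independent Haar unitary matrices, independent of $\Sigma$. Fix $m\ge2$ and condition on a value of $\Sigma$ in $\mathcal G_m$. From now on $\E$ and $\PP$ refer to $(V,U)$. The constants do not depend on $m$, provided $T$ is large.

Let $A_k\subset\C^n$ be the span of $e_1,\dots,e_k$ and $\Pi_k$ the projection onto it. Set
\[
Z=\Sigma U^*FU\Sigma,\qquad D_k=\diag(h_j\mathbf 1_{j>k})_{j\le n},\qquad H_k=Z-D_k .
\]
The $j$th eigenvalue of $H_0$ is $\hat\lambda_j-\lambda_1$. With $\rho(x,y)=\rho[U\Sigma x,U\Sigma y]$, inequality \eqref{stab} yields, for unit $x,y\in\C^n$,
\begin{equation}\label{grad}
|\nabla(y^*Zx)|\le C\rho(x,y)\le C .
\end{equation}

\subsubsection{A priori bounds}

\begin{lemma}\label{lm-mom}
For unit $x,y$ and $p\ge2$,
\[
\|\rho(x,y)\|_p\le C(s+\sqrt{p/T}),\qquad \var(y^*Zx)\le Cs^2/T .
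\]
The matrix $\E Z$ is diagonal. With $\mu=\E Z_{11}$, we have $|\mu|\le Cs$ and $|\E Z_{jj}-\mu|\le Csh_j$.
\end{lemma}

\begin{proof}
Let $u=Ux$, $w=Uy$, and let $(B_a)$ be an orthonormal basis of $\mathcal E$. Since $\sum_a(\tr B_a)^2\le T$, formula \eqref{haar} gives
\[
\E\|P(uw^*)\|_F^2=\sum_a\E|w^*B_au|^2\le C(d+T)/T^2\le Cs^2 .
\]
Multiplying $U$ and $V$ by the same phase leaves $X$ unchanged. Hence $e_i^*Eu$ has mean zero for each coordinate vector $e_i$ of $\C^T$. Its gradient is at most $\|Ee_i\|+C\|P(ue_i^*)\|_F$. Summing Lemma~\ref{lm-conc} over $i$,
\[
\E\|Eu\|^2\le\frac CT\,\E\Bigl[\|E\|_F^2+\sum_a\|B_au\|^2\Bigr]\le\frac CT\Bigl(Ts^2+\frac dT\Bigr)\le Cs^2 .
\]
Thus $\E\rho[u,w]\le Cs$, and this holds for every bounded diagonal $\Sigma$. As $\rho(x,y)$ is a $C$-Lipschitz function of $(V,U)$, Lemma~\ref{lm-conc} and \eqref{grad} give the first two claims.

Using a separate phase for each pair of columns of $U$ and $V$ shows that $\E Z$ is diagonal. Let $f_j(\Sigma)=\E[U^*FU]_{jj}$. Then $|f_j|\le Cs$, and $f_j$ is $Cs$-Lipschitz in $\Sigma$ by \eqref{stab}. Exchanging the first and $j$th entries of $\Sigma$ exchanges $f_1$ and $f_j$. So $|f_j-f_1|\le Csh_j$, and the last claim follows from $\E Z_{jj}=\lambda_jf_j$.
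\end{proof}

Let $k_*=\lceil Ts^2\rceil\ge T^{1/3}$.

\begin{lemma}\label{lm-good}
There is an event $\Omega$ with $\PP[\Omega^c]\le e^{-k_*/2}$ on which, for each fixed $\varepsilon>0$, all large $T$ and all unit $x$,
\begin{align}
\rho(x,x)&\le C\bigl(s+x^*D_{k_*}x/s\bigr),\label{good1}\\
x^*Zx-\mu&\le C_\varepsilon s^2+\varepsilon\,x^*D_{k_*}x .\label{good2}
\end{align}
The bound \eqref{good2} also holds for $\mu-x^*Zx$ when $x\in A_{k_*}$. Outside the projection case it does so for all unit $x$.
\end{lemma}

\begin{proof}
Consider the scales $k_i=\min(2^ik_*,n)$, $i\ge0$, and take two of them, $k\le l$. Let $\rho_l$ be the supremum of $\rho(x,y)$ over unit $x,y\in A_l$. Lemma~\ref{lm-mom} and the net $\mathcal S_l$ give $\|\rho_l\|_l\le C\sqrt{l/T}$.

For unit $x\in A_k$, let $f_x=\|\Pi_l(Z-\E Z)x\|$. Then $\E f_x^2\le Cls^2/T$ by Lemma~\ref{lm-mom}, and $|\nabla f_x|\le C\rho_l$ by \eqref{grad}. Since $s\le\sqrt{k/T}$, Lemma~\ref{lm-conc} gives $\|f_x\|_k\le C\sqrt{kl}/T$. Now use the net $\mathcal S_k$, Markov's inequality, and a union bound over the $O(\log^2T)$ pairs of scales. We obtain an event $\Omega$ of the stated probability on which
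\[
\rho_l\le C\sqrt{l/T},\qquad \|\Pi_l(Z-\E Z)\Pi_k\|\le C\sqrt{kl}/T
\]
for all pairs.

Decompose $x=\sum_ix^{(i)}$, with $x^{(0)}\in A_{k_0}$ and $x^{(i)}\in A_{k_i}\ominus A_{k_{i-1}}$. Put $\omega(x)=\sum_i\sqrt{k_i/T}\,\|x^{(i)}\|$, so that $\sum_i\|x^{(i)}\|\le\omega(x)/s$. On $\Omega$,
\[
\rho(x,x)\le C\omega(x)^2/s,\qquad |y^*(Z-\E Z)x|\le C\omega(x)\omega(y).
\]
By Cauchy--Schwarz and $h_j\ge\delta_j/C_0$, for each scale $l$,
\begin{equation}\label{omega}
\omega(x)^2\le Cs^2\|x\|^2+C(l/T)^{1/3}\,x^*D_{k_*}x\qquad(x\in A_l).
\end{equation}
Taking $l=n$ proves \eqref{good1}.

For \eqref{good2}, write $\mathcal D=x^*D_{k_*}x$. Lemma~\ref{lm-mom} and $h_{k_*}\le Cs$ give $|x^*(\E Z)x-\mu|\le Cs^2+Cs\mathcal D$. Fix a small $\eta>0$, let $l$ be the largest scale below $\eta T$, and split $x=x'+x''$ with $x'=\Pi_lx$. By \eqref{omega}, the terms of $x^*(Z-\E Z)x$ that involve $x'$ have modulus at most
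\[
Cs^2+Cs\sqrt{\mathcal D}+C\eta^{1/6}\mathcal D .
\]
The remaining term is at most $C(\nu_T+s)\|x''\|^2\le C(\nu_T+s)\eta^{-2/3}\mathcal D$. It vanishes if $x\in A_{k_*}$, and outside the projection case the same bound holds for its modulus. Choosing $\eta$ small and then $T$ large completes the proof.
\end{proof}

\subsubsection{The flattened problem}
Put $\bar k=\lfloor Ts^{5/2}\rfloor$, which tends to infinity, and $t_k=s\sqrt{k/T}$. For $k\le\bar k$ and unit $x\in A_k$, define
\[
g_k(x)=\max\{y^*H_ky:\ y\in\C x+A_k^\perp,\ \|y\|=1\}.
\]
On $\Omega$ we have $g_k(x)\ge x^*Zx\ge\mu-Cs^2$. Since $D_k\succeq D_{k_*}$, we also have $H_k\preceq(\mu+Cs^2)I-D_k/2$. Hence, on $\Omega$, $|g_k(x)-\mu|\le Cs^2$, and for unit $y$ and $\beta\ge0$,
\begin{equation}\label{apriori}
y^*H_ky\ge g_k(x)-\beta\quad\Longrightarrow\quad y^*D_ky\le C(s^2+\beta).
\end{equation}

\begin{lemma}\label{lm-flat}
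For $2\le k\le\bar k$,
\[
\Bigl\|\max_{x\in\mathcal S_k}|g_k(x)-\E g_k(e_1)|\Bigr\|_k\le Ct_k .
\]
\end{lemma}

\begin{proof}
By \eqref{apriori} and \eqref{good1}, on $\Omega$ every maximizer $y$ in the definition of $g_k(x)$ satisfies $\rho(y,y)\le Cs$. By \eqref{grad}, $|\nabla g_k(x)|$ is therefore at most $Cs$ almost everywhere on $\Omega$, and at most $C$ elsewhere. As $\PP[\Omega^c]^{1/k}\le\exp(-s^{-1/2}/2)\le Cs$, Lemma~\ref{lm-conc} gives
\[
\|g_k(x)-\E g_k(x)\|_k\le Ct_k .
\]

It remains to compare the means at two unit vectors $x,x'\in A_k$. Take a unitary $O$ on $\C^n$ which maps $x$ to $x'$ and is the identity on $\{x,x'\}^\perp$. Then $O-I$ has rank at most two and is supported in $A_k$, so $\|O\Sigma O^*-\Sigma\|_F\le Ch_k$. The pair $(VO,UO)$ has the law of $(V,U)$. Denote the corresponding matrices by $X'$ and $Z'$. Then $\|X'-X\|_F\le Ch_k$.

Let $y$ be a maximizer for $g_k(x')$ at $(V,U)$, and let $y'=O^*y\in\C x+A_k^\perp$. We have $y'^*D_ky'=y^*D_ky$ and $\|UO\Sigma y'-U\Sigma y\|\le Ch_k$. By \eqref{stab}, on $\Omega$,
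\[
|y'^*Z'y'-y^*Zy|\le Csh_k+Ch_k^2\le Ct_k ,
\]
because $h_k\le C_0\sqrt{k/T}\le C_0s$. Thus $\E g_k(x)\ge\E g_k(x')-Ct_k$. Exchanging $x$ and $x'$, and then taking the maximum over the net, proves the lemma.
\end{proof}

The next lemma passes from the net to the whole space. It is deterministic.

\begin{lemma}\label{lm-schur}
Let $t>0$. Suppose that, for each $x\in\mathcal S_k$, $|g_k(x)-g_k(e_1)|\le t$ and $g_k(x)$ has a maximizer $y$ with $\|\Pi_ky\|^2\ge1/2$. Then
\[
\lambda_{\max}(H_k)\le g_k(e_1)+14t,\qquad \hat\lambda_j\ge\lambda_j+g_k(e_1)-10t\quad(j\le k).
\]
\end{lemma}

\begin{proof}
Let $z=g_k(e_1)+2t$. The form $z-H_k$ is positive definite on $A_k^\perp$. Its Schur complement
\[
q(x)=\min_{b\in A_k^\perp}(x+b)^*(z-H_k)(x+b)
\]
is a Hermitian form on $A_k$, and the minimizer $b(x)$ is linear in $x$. For $x\in\mathcal S_k$ the hypotheses give $0\le q(x)\le2(z-g_k(x))\le6t$. Hence $|q(x)|\le12t\|x\|^2$ on $A_k$. The lower bound on $q$ gives $z-H_k\succeq-12tI$, which is the first claim.

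On the $j$-dimensional space of vectors $y=x+b(x)$ with $x\in A_j$,
\[
y^*(z-H_0)y=q(x)+x^*D_0x\le(12t+h_j)\|y\|^2 .
\]
The second claim follows from the min-max principle.
\end{proof}

\subsubsection{End of the proof}
We now use the hypothesis of the theorem, which says that $sT^{1/6}\to0$. Note that
\[
t_k/\delta_k=sT^{1/6}k^{-1/6}.
\]
Consider the scales $k=m,2m,4m,\dots$ not exceeding $\bar k$. By Lemma~\ref{lm-flat} and Markov's inequality, there is a constant $C_1$ such that, with probability at least $1-2e^{-m}-o(1)$, the event $\Omega$ holds and $|g_k(x)-g_k(e_1)|\le C_1t_k$ for every scale $k$ and every $x\in\mathcal S_k$. On this event we show by downward induction that Lemma~\ref{lm-schur} applies at each scale with $t=C_1t_k$.

Assume this for all scales $l>k$. Let $y$ be a unit vector with $y^*H_ky\ge g_k(e_1)-\beta$, where $\beta\ge0$. Since $g_l(e_1)\le g_k(e_1)$,
\[
\sum_{k<i\le l}h_i|y_i|^2=y^*H_ly-y^*H_ky\le\beta+14C_1t_l .
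\]
The squared norm of $y$ on the indices in $(l/2,l]$ is thus at most $C(\beta+t_l)/\delta_l$. Beyond the last scale it is at most $C(s^2+\beta)/\delta_{\bar k}$, by \eqref{apriori}. Summing over the scales,
\begin{equation}\label{mass}
\|y-\Pi_ky\|^2\le C\bigl(\beta/\delta_k+sT^{1/6}+s^{1/3}\bigr).
\end{equation}
For a maximizer of $g_k(x)$ with $x\in\mathcal S_k$ we may take $\beta=C_1t_k$. The right side is then less than $1/2$ for large $T$, which completes the induction.

Fix $j\le m$ and put $\Delta=g_m(e_1)$. Lemma~\ref{lm-schur} gives $\hat\lambda_j\ge\lambda_j+\Delta-Ct_m$. For the upper bound, take a unit vector $y\perp A_{j-1}$ with $y^*H_0y\ge\Delta-h_j$. As $H_m\succeq H_0$, inequality \eqref{mass} applies with $k=m$ and $\beta=h_j$. Therefore
\[
y^*H_0y\le\lambda_{\max}(H_m)-h_j\|\Pi_my\|^2\le\Delta-h_j+Ct_m+Ch_j^2/\delta_m+o(h_j).
\]
By the min-max principle,
\[
|\hat\lambda_j-\lambda_j-\Delta|\le Ct_m+Ch_j^2/\delta_m+o(h_j).
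\]
For fixed $m$ we have $t_m=o(T^{-2/3})$, and $T^{2/3}h_j$ is tight by Lemma~\ref{lm-eig}(a). Subtract the estimates for the indices $1$ and $j$, remove the conditioning, and let first $T$ and then $m$ tend to infinity. This proves Theorem~\ref{th-common}.\hfill$\square$

\subsection{The size of the shift: proof of Theorem~\ref{th-shift}}

Assumption~\ref{ass-est} holds with $\mathcal E=\operatorname{ran}\Phi+\R I$, and $s\to0$. We keep the truncation and the conditioning of Section~\ref{prf-common}. After discarding values of $\Sigma$ of total probability $o(1)$, we may assume the following:
\begin{itemize}
\item $\lambda_1-\lambda_+\to0$, and the spectral measure of $XX^*$ tends to the Mar\v{c}enko--Pastur law $\mu_c$;
\item $T^{-1}\tr S=1+o(s^2)$ and $\E\|E\|_F^2=Tv+o(Ts^2)$;
\item the truncation acts with probability at most $e^{-\sqrt T/C}$, so it is negligible in the moments below.
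\end{itemize}
The second item uses $s^2\ge T^{-2/3}$ and the fact that $\|E\|_F$ has unconditional variance $O(1/T)$.

Let $u_1,\dots,u_T$ be all the columns of the Haar matrix that defines $U$. Put $E_{ij}=u_i^*Eu_j$, $F_{ij}=u_i^*Fu_j$ and $\tau=\tr\Phi/T^2=O(s^2)$. The following lemma is proven in Appendix~\ref{anx-shift}.

\begin{lemma}\label{lm-entries}
Uniformly in $i\ne j$,
\[
\E E_{ii}=\tau(\lambda_i/c_T-1)+o(s^2),\qquad \E E_{ii}^2=o(s^2),\qquad T\,\E|E_{ij}|^2=v+o(s^2).
\]
\end{lemma}

Since $F=-E+EME$ and $\|E\|\le\nu_T$, the lemma implies
\begin{equation}\label{Fii}
\E F_{ii}=v-\tau(\lambda_i/c_T-1)+o(s^2),\qquad \sum_j\E|F_{1j}+E_{1j}|^2=o(s^2).
\end{equation}

Take $k=\bar k$ and $g=g_k(e_1)$. Then $t_k=O(s^{9/4})$ and $s^2/\delta_k=O(s^{1/3})$. By \eqref{apriori} and Lemma~\ref{lm-flat}, Lemma~\ref{lm-schur} applies with $t=Ct_k$, with probability tending to one. Since $g\le\hat\lambda_1-\lambda_1\le\lambda_{\max}(H_k)$, we get
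\[
\hat\lambda_1-\lambda_1=\E g+o_P(s^2).
\]
On $\Omega$, the two-sided form of \eqref{good2} shows that $g-H_k=(1+o(1))D_k$ as forms on $A_k^\perp$. The Schur complement equation for the eigenvalue $g$ then reads
\begin{equation}\label{second}
g=Z_{11}+(1+o(1))\sum_{k<j\le n}|Z_{1j}|^2/h_j .
\end{equation}
By Lemma~\ref{lm-mom}, $\E|Z_{1j}|^2\le Cs^2/T$ for $j>1$. The indices $j\le\eta T$ therefore contribute $O(\eta^{1/3}s^2)$ to the mean of the sum. For the other indices we use $|Z_{1j}|^2=\lambda_1\lambda_j|F_{1j}|^2$, Lemma~\ref{lm-entries} and \eqref{Fii}. Letting $\eta\to0$, the mean of the sum is
\[
\lambda_1v\,c\int\frac{x\,\mu_c(dx)}{(1+\sqrt c)^2-x}+o(s^2)=\lambda_1\sqrt c\,v+o(s^2).
\]
Here we used $\int((1+\sqrt c)^2-x)^{-1}\mu_c(dx)=1/(\sqrt c+c)$. Combining this with \eqref{Fii} and \eqref{second},
\[
\hat\lambda_1/\lambda_1=1+(1+\sqrt c)v-\tau\bigl(1/c+2/\sqrt c\bigr)+o_P(s^2).
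\]

By Lemma~\ref{lm-mom}, $N^{-1}\tr Z$ has standard deviation $O(s/\sqrt T)=o(s^2)$. The first two moments of $\mu_c$ are $1$ and $1+c$, so \eqref{Fii} gives
\[
\tr(XMX^*)/\tr(XX^*)=1+v-\tau/c+o_P(s^2).
\]
Divide the last two displays and let $m\to\infty$ in $\mathcal G_m$. This proves Theorem~\ref{th-shift}.\hfill$\square$

\section{Recovery of the oracle statistic in a general linear model}\label{sec-main}

\subsection{Model, assumptions, and results}

We now require only the following of the covariance.

\begin{assumption}\label{ass-model}
$\mathcal L$ is a known real space of Hermitian $T\times T$ matrices, of dimension $d$, containing $I$. For a fixed $\kappa>1$, the matrix $R$ belongs to
\[
\mathcal R=\{R\in\mathcal L:\ \kappa^{-1}I\preceq R\preceq\kappa I\}.
\]
\end{assumption}

Two difficulties must be handled. Least squares need not be consistent in spectral norm, so we discard the directions of high leverage. The common shift is unknown, so we measure it on a lower eigenvalue, whose position before the shift is almost deterministic.

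Let $(B_a)$ be an orthonormal basis of $\mathcal L$, let $P_{\mathcal L}$ be the orthogonal projection onto $\mathcal L$, and put $\eta_T=(d/T^{5/3})^{1/2}$. Let the columns of $Q$ be an orthonormal basis of the spectral subspace on which $\sum_aB_a^2\le\eta_TT$. With $\widehat R=P_{\mathcal L}(Y^*Y/N)$, denote by $\tilde\lambda_1\ge\tilde\lambda_2\ge\cdots$ the eigenvalues of $T^{-1}YQ(Q^*\widehat RQ)^{-1}Q^*Y^*$. Define
\begin{equation}\label{psi}
\psi_m=\tilde\lambda_1-\tilde\lambda_m+\lambda_+-\sigma_T(3\pi m/2)^{2/3}.
\end{equation}

\begin{theorem}\label{th-main}
Let Assumption~\ref{ass-model} hold.

(a) If $d=o(T^{5/3})$ and $m=m_T\to\infty$ slowly enough, then for every $\varepsilon>0$,
\[
\sup_{R\in\mathcal R}\PP_R\bigl[|\psi_m-\alpha|>\varepsilon T^{-2/3}\bigr]\to0 .
\]

(b) Let $\eta,\delta>0$. There is $\varepsilon>0$ such that, for all large $T$ with $d\ge\eta T^{5/3}$, every statistic $\psi(Y)$ satisfies
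\[
\sup_{R\in\mathcal R}\PP_R\bigl[|\psi(Y)-\alpha|>\varepsilon T^{-2/3}\bigr]\ge1-\delta .
\]
\end{theorem}

\begin{remark}
In case (a), $(\psi_m-\lambda_+)/\sigma_T$ has the Tracy--Widom limit, uniformly over $\mathcal R$. On noise, the resulting test takes the same decision as the oracle with probability tending to one, at every fixed false alarm rate. Part (b) concerns the recovery of $\alpha$. It does not exclude that some other statistic has a Tracy--Widom limit.
\end{remark}

\subsection{Below the critical dimension: proof of Theorem~\ref{th-main}(a)}

Since $\tr\sum_aB_a^2=d$, at most $d/(\eta_TT)=o(T^{2/3})$ directions are discarded. Take any sequence $R\in\mathcal R$. Put $R'=Q^*RQ$ and $Q_R=R^{1/2}QR'^{-1/2}$. The matrix $Q_R$ is an isometry, so $X'=XQ_R$ has independent Gaussian entries. The $\tilde\lambda_j$ are the eigenvalues of $X'(I+E)^{-1}X'^*$, where
\[
E=R'^{-1/2}Q^*(\widehat R-R)QR'^{-1/2}.
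\]
This matrix lies in a deterministic space of dimension at most $d$. Moreover
\[
\E\|E\|_F^2\le C\sum_a\frac{\tr(B_aRB_aR)}N\le\frac{Cd}T,\qquad \E\|E\|^2\le C\Bigl(\eta_T+\frac{\log^3T}T\Bigr)\to0 .
\]
The second bound is Lemma~\ref{lm-norm}, since $\sum_a(Q^*B_aQ)^2\preceq\eta_TTI$.

Condition on $X(I-Q_RQ_R^*)$, which is independent of $X'$. With probability tending to one it has bounded norm, and $E$ is then Lipschitz in $X'$ on spectral norm balls. By Markov's inequality the conditional moments of $E$ satisfy the hypotheses of Theorem~\ref{th-common}, again with probability tending to one. The change in the number of columns only rescales all eigenvalues by $1+o(1)$. Apply that theorem to $X'$, and then its projection case to $X'X'^*=XQ_RQ_R^*X^*$. For fixed $m$ we obtain
\[
\tilde\lambda_1-\tilde\lambda_m=\lambda_1-\lambda_m+o_P(T^{-2/3}).
\]
By Lemma~\ref{lm-eig}(a), $(\alpha-\psi_m)/\sigma_T$ converges in law to $a_m+(3\pi m/2)^{2/3}$. This holds along every sequence in $\mathcal R$, hence uniformly. The limit tends to zero in probability as $m\to\infty$, and a diagonal argument concludes.\hfill$\square$

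\subsection{Above the critical dimension: proof of Theorem~\ref{th-main}(b)}

We put a prior on $R$ and show that $\lambda_1$ cannot concentrate under the posterior. As $\alpha=\lambda_1+O_P(1/T)$, this suffices.

\subsubsection{The prior}
Passing to a subspace of $\mathcal L$, we may take $d=\lceil\eta T^{5/3}\rceil$. Write $R=I+\sum_a\theta_aB_a$ and $r=1-1/\kappa$. Let $\theta\sim\mathcal N(0,\varrho^2T^{-1}I_d)$. By Jensen's inequality, $\E\|R-I\|$ is at most its value for the space of all Hermitian matrices, which is $O(\varrho)$. For a small constant $\varrho$, Gaussian concentration then gives $\|R-I\|\le r/2$ with probability tending to one.

Our prior is this law conditioned on $\|R-I\|<r$. It is supported in $\mathcal R$. Expectations now refer to the joint law of $(\theta,Y)$, under which $X=YR^{-1/2}/\sqrt T$ is independent of $\theta$. Derivatives are taken in $\theta$ with $Y$ fixed.

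The posterior density is proportional to $e^{-\mathcal H}$, where
\[
\mathcal H=T\|\theta\|^2/(2\varrho^2)+N\log\det R+\tr(R^{-1}Y^*Y),\qquad \nabla^2\mathcal H\preceq CT(1+\lambda_1)I .
\]
Let $\mathcal V$ be a Lipschitz vector field with compact support in $\{\|R-I\|<r\}$, and put $\xi=\langle\nabla\mathcal H,\mathcal V\rangle-\operatorname{div}\mathcal V$. Integration by parts gives, for bounded $f$ that is Lipschitz in $\theta$,
\begin{equation}\label{ibp}
\E\langle\nabla f,\mathcal V\rangle=\E[f\xi],\qquad
\E\xi^2=\E\bigl[\langle\mathcal V,\nabla^2\mathcal H\,\mathcal V\rangle+\tr\bigl((\nabla\mathcal V)^2\bigr)\bigr].
\end{equation}

\subsubsection{The vector field}
Fix a large $b$. Let $\phi(x)=\phi_0(T^{2/3}(x-\lambda_+))$, where $0\le\phi_0\le1$ is smooth, equals one on $[-b,b]$, and vanishes outside $[-b-1,b+1]$. Let $\varphi$ be a primitive of $\phi$. Let $0\le\chi\le1$ be a Lipschitz function of $\|R-I\|$, equal to one up to $r/2$ and to zero beyond $3r/4$. Take
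\[
\mathcal V=\chi\mathcal V_0,\qquad \mathcal V_0=-\nabla\tr\varphi(YR^{-1}Y^*/T).
\]
Let $(u_i)_{i\le T}$ be a Haar distributed eigenbasis of $X^*X$. Put $\tilde B_a=R^{-1/2}B_aR^{-1/2}$ and $p_{ij}=(u_i^*\tilde B_au_j)_{a\le d}\in\C^d$. Writing $\phi[\cdot,\cdot]$ for the divided difference, differentiation gives
\[
\nabla\lambda_i=-\lambda_ip_{ii},\qquad \mathcal V_0=\sum_i\lambda_i\phi(\lambda_i)p_{ii},\qquad
\nabla\mathcal V_0=-\Re\sum_{i,j}\bigl(\lambda_i\lambda_j\phi[\lambda_i,\lambda_j]+2\lambda_i\phi(\lambda_i)\bigr)p_{ij}p_{ij}^* .
\]
Let $J=\{i:|\lambda_i-\lambda_+|\le(b+1)T^{-2/3}\}$ and $G_j=(T^{-2/3}+|\lambda_j-\lambda_+|)^{-1}$. A term of the last sum vanishes unless $i$ or $j$ is in $J$. Since $p_{ji}=\bar p_{ij}$,
\begin{equation}\label{hess}
\nabla\mathcal V_0=\Re\sum_{i\in J}\sum_jw_{ij}\,p_{ij}p_{ij}^*,\qquad |w_{ij}|\le C(1+\lambda_1)G_j ,
\end{equation}
with real weights that depend only on the eigenvalues. Lemma~\ref{lm-eig}(b) and a dyadic summation show that, for each $p$,
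\begin{equation}\label{Gsum}
\bigl\||J|\bigr\|_p\le C,\qquad \Bigl\|\sum_jG_j\Bigr\|_p\le CT,\qquad \Bigl\|\sum_jG_j^2\Bigr\|_p\le CT^{4/3}.
\end{equation}

\subsubsection{A bound on $\xi$}
Condition first on $\theta$ and on the eigenvalues. We have $\|\tilde B_a\|_F\asymp1$ and $\sum_a(\tr\tilde B_a)^2\le CT$, so \eqref{haar} gives $\E\|p_{ii}\|^2\asymp d/T^2$. Also $\|p_{ii}\|$ is a $C$-Lipschitz function of $u_i$. By Lemma~\ref{lm-conc},
\begin{equation}\label{pii}
\E\|p_{ii}\|^2\asymp T^{-1/3},\qquad \var\|p_{ii}\|\le C/T,\qquad \E\|p_{ii}\|^4\le CT^{-2/3}.
\end{equation}
Fix $i$ and let $K=\sum_a\tilde B_au_iu_i^*\tilde B_a\succeq0$. Then $p_{ij}^*p_{il}=u_j^*Ku_l$. Bessel's inequality gives $\|K\|\le C$, and \eqref{haar} gives $\E(\tr K)^2\le C(d/T)^2$. Apply \eqref{haar} in $u_i^\perp$. For distinct $i,j,l$ we find
\[
\E|u_j^*Ku_l|^2\le Cd/T^3\le CT^{-4/3},\qquad \E(u_j^*Ku_j)^2\le Cd^2/T^4\le CT^{-2/3}.
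\]
Treating the term $j=i$ separately by \eqref{pii}, we obtain
\[
\E\Bigl\|\sum_jw_{ij}p_{ij}p_{ij}^*\Bigr\|_F^2\le C(1+\lambda_1)^2\Bigl(T^{-4/3}\Bigl(\sum_jG_j\Bigr)^2+T^{-2/3}\sum_jG_j^2\Bigr).
\]
Now remove the conditioning. All moments of $\lambda_1$ are bounded, so \eqref{hess}--\eqref{pii} and H\"older's inequality give
\[
\E\|\nabla\mathcal V_0\|_F^2\le CT^{2/3},\qquad \E\bigl[(1+\lambda_1)\|\mathcal V_0\|^2\bigr]\le CT^{-1/3}.
\]
Since $\|\nabla\mathcal V\|_F\le\|\nabla\mathcal V_0\|_F+C\|\mathcal V_0\|$, identity \eqref{ibp} yields
\begin{equation}\label{score}
\|\xi\|_2\le CT^{1/3}.
\end{equation}

\subsubsection{End of the proof}
Write $-\langle\nabla\lambda_1,\mathcal V\rangle=\zeta_0+\zeta_1$, where
\[
\zeta_0=\chi\lambda_1^2\phi(\lambda_1)\|p_{11}\|^2\ge0,\qquad
\zeta_1=\chi\lambda_1\sum_{i\in J\setminus\{1\}}\lambda_i\phi(\lambda_i)\langle p_{11},p_{ii}\rangle .
\]
Given $\theta$ and $u_1$, the product $\langle p_{11},p_{ii}\rangle$ is a quadratic form in $u_i$ with bounded Frobenius norm. By \eqref{haar}, $\E|\zeta_1|\le CT^{-1/2}$. By \eqref{pii} and Lemma~\ref{lm-eig}(a), we can choose $b$ and $c_1>0$ so that $\PP[\zeta_0<c_1T^{-1/3}]\le\delta/2$ for large $T$.

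Let $t=2\varepsilon T^{-2/3}$, and let $f$ be $\psi(Y)-\lambda_1$ clipped to $[-t,t]$. Almost everywhere, $\langle\nabla f,\mathcal V\rangle=(\zeta_0+\zeta_1)\mathbf 1_{|\psi-\lambda_1|<t}$. By \eqref{ibp} and \eqref{score},
\[
c_1T^{-1/3}\bigl(\PP[|\psi-\lambda_1|<t]-\delta/2\bigr)-CT^{-1/2}\le t\|\xi\|_2\le C\varepsilon T^{-1/3}.
\]
So $\PP[|\psi-\lambda_1|<t]\le\delta/2+C\varepsilon+o(1)$, uniformly in $\psi$. Choosing $\varepsilon$ small gives the claim on average over the prior, and hence for the supremum over $\mathcal R$.\hfill$\square$

\section{Application to source detection}\label{sec-detect}

Consider the signal plus noise model of \cite{VCH},
\begin{equation}\label{model-det}
Y=\bs h\bs z^*\Gamma^{1/2}+WR^{1/2}.
\end{equation}
Here $R$ is Toeplitz, $\bs z\sim\mathcal{CN}(0,I_T)$ is independent of $W$, and $\bs h\in\C^N$ and $\Gamma\succeq0$ are deterministic with bounded norms. The null hypothesis is $\bs h=0$.

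The unbiased estimator $\widehat R^u$ averages the diagonals of $Y^*Y/N$. It is the orthogonal projection of this matrix onto the Hermitian Toeplitz matrices, a space of dimension $2T-1$. The biased estimator $\widehat R^b$ multiplies the $k$th diagonal of $\widehat R^u$ by $1-|k|/T$. Let $\hat\alpha^u$, $\hat\alpha^b$ and $\alpha$ be given by \eqref{stat}. The test of nominal level $p\in(0,1)$ rejects when the statistic exceeds $\lambda_++\sigma_Tq_p$, where $\PP[a_1>q_p]=p$.

\begin{theorem}\label{th-detect}
(a) Suppose $\kappa^{-1}I\preceq R\preceq\kappa I$. With or without a source, for every $\varepsilon>0$,
\[
\hat\alpha^u-\alpha=O_P(T^{-1+\varepsilon}).
\]
In particular, the false alarm rate of the unbiased test tends to $p$, uniformly in $R$.

(b) Let $R$ be generated by a fixed absolutely summable sequence $(r_k)$ with strictly positive spectral density, and put
\[
b_T=\sum_{|k|<T}\Bigl(1-\frac{|k|}T\Bigr)\frac{k^2}{T^2}|r_k|^2 .
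\]
The false alarm rate of the biased test tends to $p$ if and only if $T^{2/3}b_T\to0$. It tends to one if $T^{2/3}b_T\to\infty$.
\end{theorem}

The proof is in Appendix~\ref{anx-detect}. By part (a), for any $p'<p<p''$, the rejection event of the unbiased test lies between those of the oracle tests of levels $p'$ and $p''$, up to events of vanishing probability. In this sense it has the power of the oracle at every bounded signal-to-noise ratio, including near the detection threshold. In particular its power tends to one when $\liminf\|\bs h\|^2T^{-1}\tr(\Gamma R^{-1})>\sqrt c$, since $\lambda_1$ then separates from $\lambda_+$ \cite{BGN}.

The condition in part (b) holds for autoregressive noise, for which the simulations of \cite{VCH} favor the biased estimator. It does not follow from summability. Take $r_0=13$, $r_{\pm2^j}=2^{-j/4}$ for $j\ge0$, and $r_k=0$ otherwise. The spectral density is positive and $b_T\asymp T^{-1/2}$. Both estimators are consistent in spectral norm, yet the false alarm rate tends to $p$ for the unbiased test and to one for the biased test.

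\begin{appendix}

\subsection{Proofs of the basic facts}\label{anx-facts}

\subsubsection{Proof of Lemma~\ref{lm-eig}}
The convergence in (a) is classical \cite{Joh,ElK}. The number of Airy points above $-x$ has mean $2x^{3/2}/(3\pi)+O(1)$ and variance $O(\log x)$ \cite{Sos}. Chebyshev's inequality gives the second assertion of (a).

For (b), we use the identity of Haagerup and Thorbj{\o}rnsen \cite[Section 6]{HT}: for $0<t<1$,
\[
\E\tr\bigl(W^*We^{tW^*W}\bigr)=\frac{NT}{(1-t)^{N+T}}\sum_{k\ge0}\binom{N-1}k\binom{T-1}k\frac{t^{2k}}{k+1}.
\]
Let $t\le T^{-1/3}$, $z=t\sqrt{NT}$ and $a=(N+T)/(2NT)$. We have $\binom{N-1}k\le N^ke^{-k^2/(2N)}/k!$ and $-k^2\le z^2-2kz$. The sum is therefore at most
\[
e^{az^2}\sum_k\frac{(ze^{-az})^{2k}}{k!(k+1)!}\le Cz^{-3/2}\exp\bigl(az^2+2ze^{-az}\bigr)\le Cz^{-3/2}e^{2z-az^2}.
\]
Here we used the Bessel bound $I_1(x)\le Ce^x/\sqrt x$ and $a^2z^3=O(1)$. Also $(1-t)^{-N-T}\le Ce^{(N+T)t+az^2}$. With $t=T^{-1/3}/x$ this gives
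\[
\E\sum_j\lambda_j\exp\bigl(T^{2/3}(\lambda_j-\lambda_+)/x\bigr)\le Cx^{3/2}.
\]
Hence $\E\mathcal N(x)\le Cx^{3/2}$ for $1\le x\le T^{2/3}/2$. For larger $x$ the bound is trivial. The nonzero eigenvalues form a determinantal process with Hermitian kernel, so $\mathcal N(x)$ is distributed as a sum of independent Bernoulli variables \cite{HKPV}. This proves (b), and also $\var\mathcal N(x)\le Cx^{3/2}$.

By Chebyshev's inequality at dyadic points, $\mathcal N(x)\le Cx^{3/2}$ for all $x\ge x_0$, except with probability $O(x_0^{-3/2})$. Together with the tightness of $T^{2/3}(\lambda_1-\lambda_+)$, this gives the lower bounds on $h_j$ in (c). For the upper bounds we use rigidity \cite[Theorem 2.10]{BEKYY}. It implies that, with probability tending to one, every $\lambda_j$ with $j\le n/2$ is within $T^{-1/2}$ of its Mar\v{c}enko--Pastur quantile. That quantile is $\lambda_+-O(\delta_j)$. For $j>n/2$ the upper bound follows from $\lambda_1\le C$.

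\subsubsection{Proof of Lemma~\ref{lm-norm}}
Let $Y'$ be an independent copy of $Y$. The Maurey--Pisier inequality \cite{Pis} states that $\E\|f(Y)-\E f(Y)\|^2\le(\pi^2/4)\E\|Df(Y)[Y']\|^2$ for smooth $f$ with values in a normed space. It thus suffices to bound $\E\|\Psi(Y^*Y'+Y'^*Y)/N\|^2$.

Given $Y$, the matrix $Y^*Y'+Y'^*Y$ is centered Gaussian. Its covariance is dominated by that of $C\|Y\|\sum_a\gamma_aB_a$, where the $\gamma_a$ are independent standard normal variables. Jensen's inequality and $\E\|Y\|^2\le CT$ reduce the claim to
\[
\E\Bigl\|\sum_a\gamma_a\Psi(B_a)\Bigr\|^2\le C\Bigl\|\sum_a\Psi(B_a)^2\Bigr\|+C\|\Psi\|^2\log^3T .
\]
This is the bound of \cite[Theorem 1.2]{BBvH} on the mean of the norm, combined with Gaussian concentration.

\subsection{Proofs for Theorem~\ref{th-shift}}\label{anx-shift}

We prove Lemma~\ref{lm-entries}. In this subsection $U=(u_1,\dots,u_T)$ is the full Haar matrix.

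The map $B\mapsto\E\,U^*\Phi(UBU^*)U$ commutes with unitary conjugations and fixes $I$. By Schur's lemma it acts on traceless matrices as the scalar $(\tr\Phi-1)/(T^2-1)$. Applying it to $\diag(\lambda_i/c_T)$ gives the first claim. Lemma~\ref{lm-conc} gives $\var E_{ii}\le C/T$, and the second claim follows.

For the third claim we first show that a uniform unit vector $u$ satisfies
\begin{equation}\label{self}
\E\|\Phi(uu^*)u\|^2=o(s^2).
\end{equation}
Let $(B_a)$ be an orthonormal basis of all Hermitian matrices, let $L=\sum_a\Phi(B_a)B_a$, and let $w\sim\mathcal{CN}(0,I_T)$. By Wick's formula, $\Phi(ww^*)w$ is the sum of $(\Phi(I)+L)w$ and a third order chaos whose second moment is at most $2\|\Phi\|_{HS}^2\le Cd$. The left side of \eqref{self} is thus at most $CT^{-3}(\|L\|_F^2+T+d)$.

A singular value decomposition of $\Phi$ shows that $L$ has trace norm at most $Cd$. Next, $\sum_aB_a^2=TI$, while $\sum_a\Phi(B_a)^2$ is $N$ times the unconditional mean of $(\Phi(S)-\Phi(I))^2$. The latter sum has norm $o(T)$ by hypothesis. Cauchy--Schwarz then gives $\|L\|=o(T)$. Hence $\|L\|_F^2=o(Td)$, which proves \eqref{self}.

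Given $i\ne j$, choose a permutation that moves at most four indices and maps $(1,2)$ to $(i,j)$. Permuting the columns of $U$ shows that $E_{ij}$ has the law of $E_{12}$ plus at most four bounded multiples of terms $u_1^*\Phi(u_lu_l^*)u_2$. Condition on $u_l$. If $l\in\{1,2\}$, such a term has second moment $o(s^2/T)$ by \eqref{self}. Otherwise its second moment is $O(T^{-2})=o(s^2/T)$ by \eqref{haar}. So all the norms $\|E_{ij}\|_2$ with $i\ne j$ agree up to $o(s/\sqrt T)$. Finally,
\[
\sum_{i\ne j}\E|E_{ij}|^2=\E\|E\|_F^2-\sum_i\E E_{ii}^2=Tv+o(Ts^2),
\]
which identifies their common value.

\subsection{Proof of Theorem~\ref{th-detect}}\label{anx-detect}

Let $J_k$ be the shift matrix of lag $k$. An orthonormal basis of the Hermitian Toeplitz matrices satisfies
\[
\sum_aB_a^2=\frac IT+\sum_{k=1}^{T-1}\frac{J_kJ_k^*+J_k^*J_k}{T-k}\preceq C(\log T)I .
\]
All three statistics depend only on $Y^*Y$, so we may take $\bs h$ proportional to $e_1$. The rows of $Y$ are then independent. By Lemma~\ref{lm-norm}, both estimators satisfy
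\begin{equation}\label{toep}
\E\|\widehat R-\E\widehat R\|^2\le CT^{-1}\log^3T .
\end{equation}

\subsubsection{Unbiased estimator}
We may assume $\varepsilon<1$. Put $X=YR^{-1/2}/\sqrt T$ and $S=X^*X/c_T$, and let $\lambda_j$ now denote the eigenvalues of this $X^*X$. The first row of $YR^{-1/2}$ is $y^*$, where $y\sim\mathcal{CN}(0,\Theta)$ and $I\preceq\Theta\preceq CI$. The other rows are white. We have $E=\Phi(S-I)$, where $\Phi$ has bounded norm and rank $2T-1$, and $\Phi(I)=I$. The mean of $E$ is $\Phi(\Theta-I)/N$, which has Frobenius norm $O(T^{-1/2})$. By \eqref{toep}, $\E\|E\|^2\le CT^{-1}\log^3T$.

Let $e=y/\|y\|$, and let $O$ be Haar distributed on the unitary matrices fixing $e$. Replacing $S$ by $OSO^*$ preserves its law. Write $\E_O$ for the expectation over $O$ alone. If $(w_i)$ is an eigenbasis of $S$, the entries of $E$ in the eigenbasis $(Ow_i)$ of $OSO^*$ are
\[
E_{ij}=\langle OAO^*,\Phi(OBO^*)\rangle,\qquad A=w_iw_j^*,\quad B=S-I .
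\]
We claim that
\begin{equation}\label{entry}
\max_{i,j}\E_O|E_{ij}|^2=O_P(T^{-2}\log^3T).
\end{equation}

Under conjugation by $O$, the matrix space splits into the fixed space $\mathcal K_0=\operatorname{span}(I,ee^*)$ and three inequivalent irreducible spaces. These are $\mathcal K_1=\{ew^*:w\perp e\}$, $\mathcal K_2=\{we^*:w\perp e\}$, and the space $\mathcal K_3$ of traceless matrices on $e^\perp$. Let $P_l$ be the projection onto $\mathcal K_l$, and $P$ the orthogonal projection onto the range of $\Phi$. For $\Psi\in\{P,\Phi\}$ we have $\|\Psi\|_{HS}^2\le CT$. Gaussian second moments then give $\E\|\Psi(yy^*)\|_F^2\le CT$ and $\E\sum_j\|\Psi(ye_j^*)\|_F^2\le CT$. Since $\|y\|^2\ge T/2$ with probability tending to one,
\begin{equation}\label{iso}
\|\Psi(ee^*)\|_F^2=O_P(1/T),\qquad \frac{\|\Psi P_l\|_{HS}^2}{\dim\mathcal K_l}=O_P(1/T)\quad(l=1,2,3).
\end{equation}
Moreover $P_0A=O(1)ee^*+O(1/T)I$ and $P_0B=O_P(1)ee^*+O_P(1/T)I$. Schur orthogonality gives
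\begin{align*}
\E_OE_{ij}&=\langle P_0A,\Phi P_0B\rangle+\sum_{l=1}^3\frac{\tr(P_l\Phi P_l)}{\dim\mathcal K_l}\langle A,P_lB\rangle,\\
\E_O\|P(OAO^*)\|_F^2&=\|PP_0A\|_F^2+\sum_{l=1}^3\frac{\|PP_l\|_{HS}^2}{\dim\mathcal K_l}\|P_lA\|_F^2 .
\end{align*}
As $\Phi=P\Phi$, we have $|\tr(P_l\Phi P_l)|\le\|PP_l\|_{HS}\|\Phi P_l\|_{HS}$. Also $|\langle A,P_lB\rangle|\le\|P_lB\|\le C\|B\|$. By \eqref{iso}, both displayed quantities are $O_P(1/T)$, uniformly in $i,j$. Finally $|\nabla_OE_{ij}|\le2\|E\|+C\|B\|\,\|P(OAO^*)\|_F$, so Lemma~\ref{lm-conc} proves \eqref{entry}.

Let $t=T^{-1+\varepsilon}$ and $G=\diag(G_j)$, where now $G_j=(t+\lambda_1-\lambda_j)^{-1}$. Interlace with the matrix formed by the $N-1$ white rows and use Lemma~\ref{lm-eig}(c). With probability tending to one, $\lambda_1-\lambda_j\ge\delta_j/C$ for all $j\ge T^{\varepsilon/2}$. Then
\[
\sum_{j\le\sqrt T}G_j\le T^{1-\varepsilon/2}+CT^{5/6},\qquad \sum_jG_j\le CT,\qquad \max_{j>\sqrt T}G_j\le CT^{1/3}.
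\]
Consider the matrix $G^{1/2}[E_{ij}]G^{1/2}$. By \eqref{entry}, its entries with $\min(i,j)\le\sqrt T$ have total Frobenius norm $o_P(1)$. The remaining block has norm at most $CT^{1/3}\|E\|=o_P(1)$. Hence, with probability tending to one,
\[
(\lambda_1+t)(I+[E_{ij}])-\diag(\lambda_j)=G^{-1}+(\lambda_1+t)[E_{ij}]\succ0,
\]
which means that $\hat\lambda_1\le\lambda_1+t$. The Rayleigh quotient and \eqref{entry} give $\hat\lambda_1\ge\lambda_1/(1+E_{11})\ge\lambda_1-O_P(t)$. For the denominator of the statistic,
\[
N^{-1}\tr\bigl(X(M-I)X^*\bigr)=-N^{-1}\sum_i\lambda_iE_{ii}+O_P(\|E\|^2)=O_P(t).
\]
This proves (a). The argument holds along every admissible sequence $R$, which gives the uniformity.

\subsubsection{Biased estimator}
Under the null hypothesis $\E\widehat R^b=R-B$, where $B$ is the Toeplitz matrix with coefficients $|k|r_k/T$. Summability gives $\|B\|\to0$, and $\|B\|_F^2=Tb_T$. Let $\beta=T^{-1}\tr(R^{-1}B)$, which tends to zero. By \eqref{toep}, the estimator $\widehat R^b/(1-\beta)$ satisfies the hypotheses of Theorem~\ref{th-shift} with $d=2T-1$. Its risk is
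\[
v=\frac{\|R^{-1/2}(B-\beta R)R^{-1/2}\|_F^2}{T(1-\beta)^2}+O(1/T).
\]
The diagonal of $B$ vanishes, so $\|B-\beta R\|_F\ge|\beta|r_0\sqrt T\ge\|\beta R\|_F/C$. Also $\|\beta R\|_F\le C\|B\|_F$. Hence $\|B-\beta R\|_F\asymp\|B\|_F$, and $b_T/C\le v\le C(b_T+1/T)$. Theorem~\ref{th-shift} now gives
\[
\hat\alpha^b=\alpha+\bigl(\sqrt c\,\lambda_++o_P(1)\bigr)v+o_P(T^{-2/3}).
\]
The Tracy--Widom distribution function is continuous and strictly increasing. Part (b) follows by passing to subsequences along which $T^{2/3}v$ converges in $[0,\infty]$.

\end{appendix}

\end{document}
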